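\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\q}{\mathsf{q}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\title{Entanglement asymmetry and the quantum Mpemba effect for free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the asymptotic behavior of the von Neumann entanglement asymmetry of a block of $\ell$ sites after a quench from a paired free fermion state, such as a non-critical ground state of the XY chain, to a hopping Hamiltonian. Up to an error that vanishes uniformly in time, it is the Shannon entropy of a difference of two Poisson variables. This proves the quasi-particle prediction. There is a Gaussian regime and a decaying regime, separated by the time scale $\ell^{4/3}$. In the decaying regime we find the exact leading term, which departs from the prediction beyond $t=\ell^{8/3}$. As a consequence we prove the quantum Mpemba effect, with the two asymmetries in reversed order at all late times. We also show that their last crossing can take place at a time of order $\ell^{4/3}$ instead of $\ell$. The proofs use quasi-free purifications and a central limit theorem for quadratic statistics, and no replicas.
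\end{abstract}

\section{Introduction and statement of results}

Let $a_x$, $x\in\ZZ$, be the annihilation operators of a chain of spinless fermions. Let $n,g,\eps$ be smooth $2\pi$-periodic functions, with $n$ and $\eps$ real and even, $g$ odd, and $|g|^2=n(1-n)$. For $t\geq0$ consider the quasi-free state with two-point functions
\begin{equation}\label{eq:state}
\langle a_y^*a_x\rangle=\hat n(x-y),\qquad \langle a_ya_x\rangle=\hat g_t(x-y),\qquad g_t=g\,\e^{-2\i t\eps},
\end{equation}
where $\hat f(x)=\frac1{2\pi}\int_{-\pi}^{\pi}f(k)\e^{\i kx}\d k$. At $t=0$ this is a pure state that breaks the $U(1)$ symmetry associated with the particle number. It evolves under the hopping Hamiltonian with dispersion $\eps$, which has that symmetry. We ask how fast the symmetry is restored in a long block.

Let $\rho$ be the restriction of the state to the sites $1,\ldots,\ell$, and let $Q$ be the number of particles on these sites. Put
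$$\rho^\alpha=\e^{-\i\alpha Q}\rho\,\e^{\i\alpha Q},\qquad \bar\rho=\frac1{2\pi}\int_0^{2\pi}\rho^\alpha\d\alpha .$$
The \emph{entanglement asymmetry} is
\begin{equation}\label{eq:defasym}
\Delta S_\ell(t)=S(\bar\rho)-S(\rho),\qquad S(\rho)=-\Tr\rho\log\rho .
\end{equation}
Throughout the paper we assume that $g$ and $\eps'$ vanish only at $0$ and $\pi$ (modulo $2\pi$), and that these zeros are simple. The main example is the quench from the even ground state of the XY chain, with anisotropy $\gamma>0$ and field $h\neq\pm1$, to the XX chain. There
\begin{equation}\label{eq:XY}
\eps=-\cos k,\qquad n=\frac12-\frac{h-\cos k}{2E},\qquad g=\frac{\i\gamma\sin k}{2E},
\end{equation}
with $E^2=(h-\cos k)^2+\gamma^2\sin^2k$.

The quantity \eqref{eq:defasym} is known in quantum information as the relative entropy of frameness \cite{GMS}. Ares, Murciano and Calabrese \cite{AMC} introduced it for subsystems of many-body systems. For \eqref{eq:XY} with $h^2+\gamma^2=1$ they found that the state which breaks the symmetry more can restore it faster. This \emph{quantum Mpemba effect} has been observed with trapped ions \cite{Joshi}, and we refer to \cite{ACM} for a survey. The analysis was extended to all XY ground states by Murciano, Ares, Klich and Calabrese \cite{MAKC}. Rylands, Klobas, Ares, Calabrese, Murciano and Bertini \cite{R} gave a formula for $\Delta S_\ell(t)$, and a criterion for the effect, in general integrable models. In their definition, the effect occurs for two initial states if
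\begin{equation}\label{eq:defMpemba}
\Delta S^{(1)}_\ell(0)>\Delta S^{(2)}_\ell(0)\quad\text{and}\quad \Delta S^{(1)}_\ell(t)<\Delta S^{(2)}_\ell(t)\ \text{ for all } t>t_M .
\end{equation}

These derivations are not rigorous. They obtain the moments $\Tr\bar\rho^{\,m}$, $m=2,3,\ldots$, from the quasi-particle picture with $t/\ell$ fixed, and then continue analytically to $m=1$. Recent work treats other measures of asymmetry in a similar spirit \cite{TC,TMC}, and there are general upper bounds in terms of the quantum Fisher information \cite{Ferro}. We know of no proof of the predicted formula, or of \eqref{eq:defMpemba} for long blocks. There are two difficulties. The state $\bar\rho$ is not quasi-free, and the effect is a difference of order one, or much smaller, between entropies of order $\ell$. Moreover, \eqref{eq:defMpemba} concerns all late times and not only those proportional to $\ell$.

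Before stating our results we recall the quasi-particle picture. The initial state emits pairs with momenta $\pm k$ and velocities $\pm\eps'(k)$. Only the pairs with both members in the block break the symmetry there. The variance of their number is $\Lambda=\Lambda_++\Lambda_-$, where
\begin{equation}\label{eq:Lambda}
\Lambda_\pm=\frac1{4\pi}\int_{I_\pm}|g(k)|^2\big(\ell-2t|\eps'(k)|\big)_+\d k ,
\end{equation}
$I_+=\{k\in[-\pi,\pi]: n(k)<\frac12\}$ and $I_-=[-\pi,\pi]\setminus I_+$. When $t/\ell\to\infty$, only momenta close to $k_0\in\{0,\pi\}$ contribute, and
\begin{equation}\label{eq:w}
\Lambda_\pm=(w_\pm+o(1))\frac{\ell^4}{t^3},\qquad w(k_0)=\frac{|g'(k_0)|^2}{192\pi|\eps''(k_0)|^3}.
\end{equation}
Here $w_+$ is the sum of $w(k_0)$ over those $k_0$ with $n(k_0)=0$, and $w_-$ is the sum over those with $n(k_0)=1$. We set $w=w_++w_-$. At such times the surviving excitations are rare pairs of particles and rare pairs of holes, so one expects Poisson statistics.

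Let $\HH(a,b)$ be the Shannon entropy of $X_a-X_b'$, where $X_a$ and $X_b'$ are independent Poisson variables with means $a$ and $b$.

\begin{theorem}\label{th:uniform}
As $\ell\to\infty$,
$$\sup_{t\geq0}\big|\Delta S_\ell(t)-\HH(\Lambda_+,\Lambda_-)\big|\to0 .$$
In particular:
\begin{enumerate}
\item If $t/\ell^{4/3}\to0$, then $\Delta S_\ell(t)=\frac12\log(2\pi\e\Lambda)+o(1)$.
\item If $\ell^4/t^3\to s\in(0,\infty)$, then $\Delta S_\ell(t)\to\HH(sw_+,sw_-)$.
\end{enumerate}
\end{theorem}

The first case is the formula predicted in \cite{MAKC,R} for $t/\ell$ fixed. The second is what the general formula of \cite{R} gives if one extrapolates it to $t\sim\ell^{4/3}$. At later times both terms in the theorem tend to zero, and we need a relative estimate.

\begin{theorem}\label{th:late}
If $\ell\to\infty$ and $t/\ell^{4/3}\to\infty$, then
$$\Delta S_\ell(t)=(1+o(1))\,\Lambda\log\frac{1}{\Lambda+\ell^{-4}} .$$
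\end{theorem}

\begin{rem}
No upper bound on $t$ is assumed. For $t=\ell^\tau$ with $\tau>4/3$, the leading term is $\min(3\tau-4,4)\,w\ell^4t^{-3}\log\ell$. The late-time formula in the supplement of \cite{R} has leading term $\Lambda\log(1/\Lambda)$. It can thus be extrapolated up to $\tau=8/3$ and no further. The reason for the change is that no mode of the block has occupation below order $\ell^{-2}$.
\end{rem}

Both theorems are proved in Section \ref{sec:proof}. We now compare two initial states evolving with the same $\eps$, and mark them with upper indices. Define
$$\mathcal E(s)=\HH\big(sw_+^{(1)},sw_-^{(1)}\big)-\HH\big(sw_+^{(2)},sw_-^{(2)}\big),\qquad s>0 .$$

\begin{theorem}\label{th:mpemba}
Suppose that $\int|g^{(1)}|^2>\int|g^{(2)}|^2$. There are constants $c,C>0$ such that the following holds for all large $\ell$.
\begin{enumerate}
\item For $0\leq t\leq c\ell$ we have $\Delta S^{(1)}_\ell(t)>\Delta S^{(2)}_\ell(t)$.
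\item If $w^{(1)}>w^{(2)}$, the same inequality holds for all $t\geq C\ell^{4/3}$. Hence there is no Mpemba effect.
\item If $w^{(1)}<w^{(2)}$, then \eqref{eq:defMpemba} holds, and the smallest possible $t_M$ satisfies $c\ell\leq t_M\leq C\ell^{4/3}$.
\item If $w^{(1)}<w^{(2)}$ and $\mathcal E(s)<0$ for all $s>0$, then $t_M\leq C\ell$.
\item If $w^{(1)}<w^{(2)}$ and $\mathcal E(s)>0$ for some $s>0$, then $t_M\geq c\ell^{4/3}$, and $\Delta S^{(1)}_\ell-\Delta S^{(2)}_\ell$ changes sign at least three times.
\end{enumerate}
\end{theorem}

Parts 1--3 prove the criterion of \cite{MAKC,R} for the present class of states. Part 5 describes crossings that cannot be seen with $t/\ell$ fixed. We prove this theorem in Section \ref{sec:mpemba}, where we also check three examples for \eqref{eq:XY}. Any two states on the arc $h=\sqrt{1-\gamma^2}$, which is the family in \cite{AMC}, show the effect. Part 4 applies whenever the effect is given by Part 3 and both fields satisfy $|h|>1$. Part 5 applies to the two Ising ground states ($\gamma=1$) with $h=0$ and with $h$ slightly below $\sqrt3$.

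Our proof treats $\Delta S_\ell(t)$ as the Holevo information of the family $\rho^\alpha$. For the upper bound we purify $\rho$ and give the auxiliary modes a charge that cancels the fluctuations of the broken pairs. Minimizing a variance over purifications is a known idea, see \cite{Marvian} and the related bound in \cite{Ferro}. The point here is that for small $\Lambda$ the auxiliary charge must have integer spectrum and be accurate to relative order $o(1)$, although $\Lambda$ can be arbitrarily small. For the lower bound we show, by expanding a determinant, that certain quadratic statistics behave as bosonic modes in a coherent state. Such limits are familiar from the quantum central limit theorem \cite{GVV} and from quantum local asymptotic normality \cite{GK}. We pass to entropies with Kosaki's variational formula \cite{Kosaki}. We do not treat the critical fields $h=\pm1$, for which $g$ is discontinuous, or interacting chains.

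\subsubsection*{Overview of the rest of the paper}

Section \ref{sec:prelim} collects facts about quasi-free states and gives general lower and upper bounds for the asymmetry. In Section \ref{sec:proof} we analyze the covariance matrix of the block and prove Theorems \ref{th:uniform} and \ref{th:late}. Section \ref{sec:mpemba} deduces Theorem \ref{th:mpemba} and discusses the examples.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\rho(b)=\Tr\rho b$. The constants $c,C>0$ do not depend on $\ell$ and $t$, and may change from line to line.

\subsection{Quasi-free states and quadratic statistics}

For the following facts see \cite{BLS}. Put $\Psi=(a_1,\ldots,a_\ell,a_1^*,\ldots,a_\ell^*)$. The \emph{covariance} of a state $\rho$ is the matrix $\Gamma_{ij}=\rho(\Psi_j^*\Psi_i)$. Let $J$ be the matrix that exchanges the two halves of $\CC^{2\ell}$, and put $X^\sharp=JX^TJ$. Every $\Gamma$ with $0\leq\Gamma\leq I$ and $\Gamma^\sharp=I-\Gamma$ is the covariance of a unique quasi-free state. This state is pure exactly when $\Gamma$ is a projection. Its entropy is $-\Tr\Gamma\log\Gamma$, which is maximal among the states with covariance $\Gamma$.

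We call $X$ \emph{admissible} if $X^\sharp=-X$, and then set $\q(X)=\frac12\sum X_{ij}\Psi_i^*\Psi_j$. We have $\q(X)^*=\q(X^*)$, and by Wick's rule
\begin{equation}\label{eq:cov}
\rho(\q(X))=\tfrac12\Tr X\Gamma,\qquad \Cov(X,Y)=\tfrac12\Tr X(I-\Gamma)Y\Gamma .
\end{equation}
Here $\Cov(X,Y)=\rho(\q(X)\q(Y))-\rho(\q(X))\rho(\q(Y))$. We also need the determinant formula \cite{Klich}
\begin{equation}\label{eq:det}
\rho\big(\e^{\q(X)}\e^{\q(Y)}\big)^2=\det\big(I+\Gamma(\e^X\e^Y-I)\big).
\end{equation}

For the state \eqref{eq:state} the covariance of the block is
$$\Gamma=\Gamma_0+\Phi,\qquad \Gamma_0=\begin{pmatrix}N&0\\0&I-N\end{pmatrix},\qquad \Phi=\begin{pmatrix}0&F\\F^*&0\end{pmatrix}.$$
The Toeplitz matrix $N=(\hat n(x-y))_{x,y=1}^\ell$ is real and symmetric, and $F=(\hat g_t(x-y))_{x,y=1}^\ell$ is antisymmetric. Let $Z=\mathrm{diag}(I,-I)$, so that $Q=\q(Z)+\ell/2$. The matrix $Z$ commutes with $\Gamma_0$ and anticommutes with $\Phi$. The state $\rho^\alpha$ has covariance $\Gamma^\alpha=\e^{-\i\alpha Z}\Gamma\e^{\i\alpha Z}$, in which $F$ is replaced by $\e^{-2\i\alpha}F$. We put
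$$\lambda=\tfrac12\|F\|_2^2=\tfrac14\|\Phi\|_2^2=\tfrac1{16}\|[Z,\Gamma]\|_2^2 .$$

\subsection{Relative entropy and a central limit theorem}

Let $S(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$, so that $\Delta S_\ell(t)=S(\rho\|\bar\rho)$. Kosaki's formula (\cite{Kosaki}, see also \cite[Ch.~5]{OP}) states that
\begin{equation}\label{eq:kosaki}
S(\rho\|\sigma)=\sup_{m,\,x}\Big\{\log m-\int_{1/m}^\infty\Big(\rho\big(y(u)^*y(u)\big)+\frac{\sigma\big(x(u)x(u)^*\big)}{u}\Big)\frac{\d u}{u}\Big\}.
\end{equation}
Here $m\in\mathbb N$, $y=I-x$, and $x$ is an operator valued step function with finitely many values that equals $I$ for large $u$. The values may be restricted to any subspace that contains $I$ and is dense in the strong-$*$ topology.

For $z\in\CC^r$ let $|z\rangle$ be the normalized coherent state of $r$ bosonic modes $b_1,\ldots,b_r$, so that $b_j|z\rangle=z_j|z\rangle$.

\begin{lemma}\label{lem:clt}
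Let $\mu$ be a probability measure on $\RR$. For each $\ell$, let $\rho_\theta$ be quasi-free states that depend continuously on $\theta\in\RR$. Let $B_1,\ldots,B_r$ be admissible matrices and $m_1,\ldots,m_r$ numbers, independent of $\theta$, with $\|B_j\|\to0$ and $\|B_j\|_2=O(1)$. Suppose that, for every $\theta$, in the state $\rho_\theta$
$$\rho_\theta(\q(B_j))-m_j\to z_j(\theta),\qquad \Cov(B_j^*,B_j)\to0,\qquad \Cov(B_j,B_k^*)\to\delta_{jk}.$$
Then $\sigma=\int\rho_\theta\d\mu$ satisfies
$$\liminf_{\ell\to\infty}\Big(S(\sigma)-\int S(\rho_\theta)\d\mu\Big)\geq S(\sigma_\infty),\qquad\sigma_\infty=\int|z(\theta)\rangle\langle z(\theta)|\d\mu .$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\Cov(B_j^*,B_k)$, $\Cov(B_j,B_k)$ and $\Cov(B_j^*,B_k^*)$ all tend to zero. Hence the means and covariances of $\q(B_j)-m_j$ converge to those of $b_j$ in $|z(\theta)\rangle$.

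Let $X,Y$ be fixed linear combinations of the $B_j$ and $B_j^*$, and expand the logarithm of \eqref{eq:det}. The terms of degree at least three are
$$O\big((\|X\|+\|Y\|)(\|X\|_2^2+\|Y\|_2^2)\big)=o(1).$$
The sign of the square root is fixed by continuity along $(uX,uY)$, $0\leq u\leq1$. By \eqref{eq:cov} we get
\begin{multline*}
\log\rho_\theta\big(\e^{\q(X)}\e^{\q(Y)}\big)=\rho_\theta(\q(X+Y))\\+\tfrac12\Cov(X,X)+\tfrac12\Cov(Y,Y)+\Cov(X,Y)+o(1).
\end{multline*}
Let $W(\zeta)=\exp\sum_j(\zeta_jb_j^*-\bar\zeta_jb_j)$, and let $W_\ell(\zeta)$ be the unitary obtained by replacing $b_j$ with $\q(B_j)-m_j$. We have shown that
$$\rho_\theta\big(W_\ell(\zeta)W_\ell(\zeta')\big)\to\langle z(\theta)|W(\zeta)W(\zeta')|z(\theta)\rangle .$$
By dominated convergence the same holds for $\sigma$ and $\sigma_\infty$.

The span of the $W(\zeta)$ is an irreducible $*$-algebra, so it may be used in \eqref{eq:kosaki} for the pair $|z(\theta)\rangle\langle z(\theta)|$, $\sigma_\infty$. Fix a step function with values in this span and replace each $W$ by $W_\ell$. The expression in braces involves finitely many of the expectations above, and hence it converges. Therefore
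$$\liminf S(\rho_\theta\|\sigma)\geq S\big(|z(\theta)\rangle\langle z(\theta)|\,\big\|\,\sigma_\infty\big).$$
Now integrate over $\theta$ and use Fatou's lemma.
\end{proof}

For an integer valued variable $X$ the Shannon entropy satisfies
\begin{equation}\label{eq:maxent}
H(X)\leq\tfrac12\log\big(2\pi\e(\Var X+\tfrac1{12})\big),
\end{equation}
as one sees by adding an independent uniform variable. The characteristic function of $X_a-X_b'$ has modulus $\e^{-(a+b)(1-\cos\theta)}$. So its point probabilities are $O((a+b)^{-1/2})$ and obey the local central limit theorem, uniformly in $a/b$. Together with \eqref{eq:maxent} this gives
\begin{equation}\label{eq:Hlarge}
\HH(a,b)=\tfrac12\log\big(2\pi\e(a+b)\big)+o(1),\qquad a+b\to\infty .
\end{equation}

\subsection{Purifications}

Put $r(x)=\sqrt{x(1-x)}$ and
$$P(\Gamma)=\begin{pmatrix}\Gamma&\i r(\Gamma)\\-\i r(\Gamma)&I-\Gamma\end{pmatrix}.$$
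This is a projection, and $P^\sharp=I-P$ with respect to $J\oplus J$. So it is the covariance of a pure quasi-free state $\psi$ of the block together with $\ell$ auxiliary modes, and $\psi$ restricts to $\rho$ on the block. For a Hermitian admissible matrix $Y$ on the auxiliary modes we define
\begin{equation}\label{eq:v}
v(Y)=\tfrac1{16}\big\|[Z\oplus Y,P(\Gamma)]\big\|_2^2 .
\end{equation}
By \eqref{eq:cov}, this is the variance of $\frac12(Q+\q(Y))$ in $\psi$. Clearly $v(Y)\geq\lambda$.

\begin{lemma}\label{lem:purify}
Write $v=v(Y)$.
\begin{enumerate}
\item We have $\Delta S_\ell(t)\leq\frac12\log\big(2\pi\e((\sqrt v+1)^2+\frac1{12})\big)$.
\item If $Y^2=I$, then $\Delta S_\ell(t)\leq H(\sum\xi_j)$, where the $\xi_j$ are independent Bernoulli variables whose means $p_j$ satisfy $\sum p_j(1-p_j)=v$. If also $v=(1+o(1))\lambda$, then
\begin{gather*}
\max_jp_j(1-p_j)\leq2\|F\|^2+o(\lambda),\\
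\sum_jp_j(1-p_j)(1-2p_j)=\tfrac12\Tr F^*(I-2N)F+o(\lambda).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q'$ be an even self-adjoint operator of the auxiliary modes with integer spectrum, and put $\psi^\alpha=\e^{-\i\alpha(Q+Q')}\psi\,\e^{\i\alpha(Q+Q')}$. Then $\psi^\alpha$ restricts to $\rho^\alpha$, and its average $\bar\psi$ restricts to $\bar\rho$. By monotonicity of relative entropy, $\Delta S_\ell(t)\leq S(\psi\|\bar\psi)=S(\bar\psi)$. Since $\psi$ is pure, $S(\bar\psi)$ is the Shannon entropy of $Q+Q'$ in $\psi$.

For Part 1, note that $\q(Y)$ commutes with the parity of the auxiliary particle number. On each parity subspace, round its eigenvalues to the nearest integer of that parity. This gives $Q'$ with $\|Q'-\q(Y)\|\leq1$. The state $\psi$ has definite total parity, so $\frac12(Q+Q')$ takes values in a coset of $\ZZ$. Its standard deviation is at most $\sqrt v+1$, and \eqref{eq:maxent} applies.

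If $Y^2=I$, then $Q'=\q(Y)+\ell/2$ is the number operator after a Bogoliubov transformation of the auxiliary modes. Let $N'$ and $F'$ be the analogues of $N$ and $F$ for $\psi$ in these modes. They contain $N$ and $F$ as upper left corners, and $\|F'\|_2^2=2v$. By the Bloch--Messiah theorem \cite{BM}, $F'F'^*=N'(I-N')$, the eigenvalues of $N'$ in $(0,1)$ come in equal pairs $p_j,p_j$, and $Q+Q'$ has the law of a constant plus $2\sum\xi_j$. Thus
$$\max_jp_j(1-p_j)=\|F'\|^2,\qquad\sum_jp_j(1-p_j)(1-2p_j)=\tfrac12\Tr F'^*(I-2N')F' .$$
It remains to note that $\|F'-F\oplus0\|_2^2=2(v-\lambda)$.
\end{proof}

To estimate \eqref{eq:v} we use a weighted norm. Put $D(x,y)=x(1-y)+y(1-x)$. On $[0,1]^2$ we have $|x-y|\leq D\leq1$, and $D=1$ only at $(0,1)$ and $(1,0)$. For $0<\Gamma<I$ with eigenvalues $\gamma_i$ we define, in an eigenbasis of $\Gamma$,
$$\|R\|_\Gamma^2=\sum_{i,j}\frac{|R_{ij}|^2}{D(\gamma_i,\gamma_j)} .$$

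\begin{lemma}\label{lem:metric}
Let $0<\Gamma,\Gamma'<I$.
\begin{enumerate}
\item The derivative of $P$ at $\Gamma$ in a Hermitian direction $R$ has Hilbert--Schmidt norm at most $\sqrt2\|R\|_\Gamma$. In particular, $\|[Y\oplus Y,P(\Gamma)]\|_2\leq\sqrt2\|[Y,\Gamma]\|_\Gamma$ for Hermitian $Y$.
\item If $\Gamma\geq\delta\Gamma'$ and $I-\Gamma\geq\delta(I-\Gamma')$, then $\|R\|_\Gamma^2\leq2\delta^{-1}\|R\|_{\Gamma'}^2$.
\item We have $\|[R,\Gamma]\|_\Gamma\leq\|R\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma_i=\sin^2\vartheta_i$ with $0<\vartheta_i<\pi/2$. The divided difference of $r$ at $\gamma_i,\gamma_j$ is $\cot(\vartheta_i+\vartheta_j)$. So the squared norm of the derivative is $2\sum|R_{ij}|^2/\sin^2(\vartheta_i+\vartheta_j)$. Part 1 follows from
$$\sin^2(\vartheta_i+\vartheta_j)=\Big(\sqrt{\gamma_i(1-\gamma_j)}+\sqrt{\gamma_j(1-\gamma_i)}\Big)^2\geq D(\gamma_i,\gamma_j).$$

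For Part 2 put $a=x+y$. Then $\frac12a(2-a)\leq D(x,y)\leq\min(a,2-a)$, so that
$$\frac1D\leq\frac1a+\frac1{2-a}\leq\frac2D .$$
The sum $\sum|R_{ij}|^2/(\gamma_i+\gamma_j)$ is the quadratic form of the inverse of the positive map $R\mapsto\Gamma R+R\Gamma$. That map is at least $\delta$ times the same map for $\Gamma'$. The same argument applies to $I-\Gamma$, and Part 2 follows. Part 3 holds because $(x-y)^2\leq D(x,y)$.
\end{proof}

\section{Proof of Theorems \ref{th:uniform} and \ref{th:late}}\label{sec:proof}

It is enough to prove both theorems along sequences $\ell\to\infty$, $t=t(\ell)$, for which $t/\ell$ has a limit $\zeta\in[0,\infty]$. We speak of \emph{ballistic times} if $\zeta<\infty$ and of \emph{late times} if $\zeta=\infty$. We begin with the structure of $\Gamma$ in these two situations.

Let $M_f$ be the operator on $L^2(\ZZ)$ with kernel $\hat f(x-y)$, and let $\chi$ be the projection onto the block. Thus $N=\chi M_n\chi$ and $F=\chi G\chi$, where $G=M_{g_t}$.

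\subsection{The covariance at ballistic times}

\begin{lemma}\label{lem:ballistic}
At ballistic times, $\lambda=(1+o(1))\Lambda$ and $\Lambda\geq c\ell$. Moreover, in an eigenbasis of $\Gamma$, the measures
$$\nu_\ell=\frac1{16\lambda}\sum_{i,j}|Z_{ij}|^2\delta_{(\gamma_i,\gamma_j)}$$
have bounded mass, and each of their limit points is supported on the union of the diagonal of $[0,1]^2$ and the two points $(0,1)$, $(1,0)$.
\end{lemma}

\begin{proof}
Let $R=\lfloor\sqrt\ell\rfloor$ and consider the unit vectors
$$u_{x,k}(y)=(2R+1)^{-1/2}\e^{\i ky}\mathbf 1_{|y-x|\leq R}.$$
They form a tight frame, so that
\begin{equation}\label{eq:frame}
\|A\|_2^2=\sum_{x\in\ZZ}\frac1{2\pi}\int_{-\pi}^\pi\|Au_{x,k}\|^2\d k .
\end{equation}
Write $u=u_{x,k}$. For a fixed smooth $f$ we have $\|(M_f-f(k))u\|=O(R^{-1/2})$. Indeed, $|f(p)-f(k)|\leq C|\e^{\i p}-\e^{\i k}|$, and up to a phase a shift changes $u$ at two sites only. Let $\mathsf x$ be the position operator and $U=M_{\exp(-2\i t\eps)}$. Since $U^*\mathsf xU=\mathsf x+2tM_{\eps'}$,
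$$\big\|(\mathsf x-x-2t\eps'(k))Uu\big\|=O(R+tR^{-1/2})=o(\ell).$$

Suppose that $x/\ell\to\xi\in(0,1)$ and that $\xi'=\xi+2\zeta\eps'(k)\notin\{0,1\}$. By Chebyshev's inequality,
$$Gu=g(k)Uu+o(1),\qquad\chi G\chi u=\mathbf 1_{0<\xi'<1}\,Gu+o(1).$$
Also $G^*Gu=|g(k)|^2u+o(1)$, and therefore $(I-\chi)G^*\chi G\chi u\to0$. For an operator that ends with $\chi$, only $\ell+O(R)$ values of $x$ contribute to \eqref{eq:frame}. Dominated convergence now gives
$$\|F\|_2^2=2\Lambda+o(\ell),\qquad\|(I-\chi)G^*\chi G\chi\|_2^2=o(\ell).$$
The second estimate also holds with $G$ and $G^*$ exchanged. The bound $\Lambda\geq c\ell$ is clear from \eqref{eq:Lambda}, and it shows that the mass $\ell/(8\lambda)$ of $\nu_\ell$ is bounded.

The covariance of the whole chain,
$$\mathsf P=\begin{pmatrix}M_n&G\\G^*&I-M_n\end{pmatrix},$$
is a projection. Hence $\Gamma-\Gamma^2=\chi\mathsf P(I-\chi)\mathsf P\chi$. Since $n$ is smooth, $\|(I-\chi)M_n\chi\|_2=O(1)$. So
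$$\|(\Gamma-\Gamma^2)\Phi\|_2\leq\|(I-\chi)\mathsf P\chi\Phi\|_2=o(\sqrt\ell).$$
As $[Z,\Gamma]=-2\Phi Z$, this says that $\int(x-x^2)^2(x-y)^2\d\nu_\ell\to0$. The measures are symmetric in $x$ and $y$, and the claim about the support follows.
\end{proof}

\subsection{The covariance at late times}

At late times $\Lambda$ is of order $\ell^4/t^3$ and can be arbitrarily small. All errors must therefore be measured relative to $\Lambda$.

Choose smooth even periodic functions with $\theta_0+\theta_\pi=1$, such that $\theta_{k_0}=1$ near $k_0$. Let $F^{(k_0)}=\chi M_{\theta_{k_0}g_t}\chi$. These matrices are antisymmetric and their sum is $F$. We have $F^{(k_0)}_{xy}=\e^{\i k_0(x-y)}f_{k_0}(x-y)$, where
$$f_{k_0}(x)=\frac1{2\pi}\int_{k_0-\pi}^{k_0+\pi}\theta_{k_0}(k)g(k)\,\e^{\i(k-k_0)x-2\i t\eps(k)}\d k$$
is an odd function of $x\in\RR$.

For small $\xi=x/t$ the phase has exactly one critical point on the support of $\theta_{k_0}$, and this point is non-degenerate. By the method of stationary phase with a parameter \cite[Sec.~1.1]{Sogge},
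$$f_{k_0}(x)=t^{-1/2}\e^{\i t\phi(\xi)}A(\xi,t).$$
Here $\phi$ is smooth and even, and $A(\xi,t)=A_0(\xi)+O(1/t)$ uniformly in $\xi$, together with all derivatives in $\xi$. The leading term is $|A_0(\xi)|^2=|g(k)|^2/(4\pi|\eps''(k)|)$, where $2\eps'(k)=\xi$. Since $A$ is odd in $\xi$, we may divide it by $\xi$. For $|x|\leq3\ell$ this gives
\begin{equation}\label{eq:statphase}
f_{k_0}(x)=xt^{-3/2}\e^{\i t\phi(x/t)}\tilde A(x/t,t),\qquad|\tilde A(x/t,t)|^2=12w(k_0)+o(1),
\end{equation}
where all $\xi$-derivatives of $\tilde A$ are bounded. Put $\kappa=\ell/t+1/\ell$. Then $\kappa\to0$ and $1/t\leq\kappa^2$. As $\phi'(\xi)=O(\xi)$, we get
\begin{equation}\label{eq:deriv}
|f_{k_0}^{(j)}(x)|\leq C\ell t^{-3/2}\kappa^j,\qquad j=0,1,2,\quad|x|\leq3\ell .
\end{equation}

Let $F_+$ be the sum of the $F^{(k_0)}$ with $n(k_0)=0$, and $F_-$ the sum of those with $n(k_0)=1$. An empty sum is zero.

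\begin{lemma}\label{lem:late1}
At late times,
$$\tfrac12\|F_\pm\|_2^2=\Lambda_\pm+o(\Lambda),\qquad\Tr F_+^*F_-=o(\Lambda),\qquad\|F_\pm\|\to0 .$$
In particular $\lambda=(1+o(1))\Lambda$ and $\|\Phi\|\to0$.
\end{lemma}

\begin{proof}
Since $\sum_{|x|<\ell}(\ell-|x|)x^2=(1+o(1))\ell^4/6$, formula \eqref{eq:statphase} gives
$$\tfrac12\|F^{(k_0)}\|_2^2=(w(k_0)+o(1))\ell^4/t^3 .$$
The inner product of $F^{(0)}$ and $F^{(\pi)}$ is the alternating sum
$$\sum_{|x|\leq\ell}(-1)^x(\ell-|x|)\overline{f_0(x)}f_\pi(x).$$
Grouping consecutive terms and using \eqref{eq:deriv}, we find that it is $O(\kappa\Lambda)$. With \eqref{eq:w}, this proves the first two claims.

For the last claim, split $\theta_{k_0}g_t$ smoothly into a part supported within distance $\eta$ of $k_0$ and a remainder. The first part has supremum norm $O(\eta)$. On the support of the remainder the phase is non-stationary, so the corresponding matrix entries are $O_\eta(t^{-2})$. Thus $\|F^{(k_0)}\|\leq C\eta+O_\eta(\ell t^{-2})$ for every $\eta>0$.
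\end{proof}

Our assumptions give $n(1-n)\geq c\sin^2k$. For $u$ supported in the block we have $\|u(\cdot+1)-u(\cdot-1)\|\geq c\ell^{-1}\|u\|$. Therefore
\begin{equation}\label{eq:gap}
c\ell^{-2}\leq\Gamma_0\leq1-c\ell^{-2}.
\end{equation}
The weight $1/D$ in $\|\Phi\|_{\Gamma_0}$ can thus be as large as $\ell^2$. The next lemma shows that $\Phi$ avoids the pairs of modes where it is large.

\begin{lemma}\label{lem:late2}
At late times,
$$\|\Phi\|_{\Gamma_0}^2=\|\Phi\|_2^2+o(\Lambda),\qquad\|N^{1/2}F_+\|_2^2+\|(I-N)^{1/2}F_-\|_2^2=o(\Lambda).$$
\end{lemma}

\begin{proof}
Suppose that $n(k_0)=0$, and put $T=(I-N)^{-1/2}$. We first show that
\begin{equation}\label{eq:weighted}
\|TF^{(k_0)}T\|_2^2\leq\|F^{(k_0)}\|_2^2+o(\Lambda).
\end{equation}
Fix a small $\eta>0$. Let $\Pi$ be the projection of $L^2(\ZZ)$ onto the frequencies within distance $\eta$ of $k_0$. For $u$ supported in the block and $f\in L^2(\ZZ)$, the Cauchy--Schwarz inequality in frequency gives
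$$|\langle u,\Pi f\rangle|^2\leq(1+C\eta^2)\langle u,(I-N)u\rangle\|f\|^2 .$$
This means that $\|T\chi\Pi\|^2\leq1+C\eta^2$.

Let $0\leq\varphi\leq1$ be smooth, equal to $1$ on $[0,1]$ and supported in $(-\eta,1+\eta)$. Define an operator on $L^2(\ZZ)$ by
\begin{equation}\label{eq:K}
K_{xy}=\varphi(x/\ell)\varphi(y/\ell)\,\e^{\i k_0(x-y)}f_{k_0}(x-y).
\end{equation}
Then $\chi K\chi=F^{(k_0)}$, and $\|K\|_2^2\leq\|F^{(k_0)}\|_2^2+C\eta\Lambda$ by \eqref{eq:deriv}.

Consider $\sum_xK_{xy}\e^{-\i px}$ with $\eta\leq|p-k_0|\leq\pi$. We insert \eqref{eq:statphase} and apply Poisson summation. In the $m$-th integral the phase is $t\phi((x-y)/t)-(p-k_0+2\pi m)x$. Since $\ell/t\to0$, its derivative has modulus at least $c_\eta(1+|m|)$. Its derivatives of order $j\geq2$ are $O(\ell^{1-j})$, and the amplitude is $\ell t^{-3/2}$ times a function that is smooth on the scale $\ell$. Four integrations by parts show that the sum is $O_\eta(\ell^{-2}t^{-3/2})$. The same holds with the roles of $x$ and $y$ exchanged. Summing over the other variable and using Parseval's identity, we get
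$$\|K-\Pi K\Pi\|_2=O_\eta(\ell^{-1}t^{-3/2})=O_\eta(\ell^{-3}\sqrt\Lambda).$$
By \eqref{eq:gap} we have $\|T\|^2\leq C\ell^2$. Hence
$$\|TF^{(k_0)}T\|_2\leq(1+C\eta^2)\|K\|_2+O_\eta(\ell^{-1}\sqrt\Lambda),$$
and \eqref{eq:weighted} follows since $\eta$ is arbitrary.

In a real eigenbasis of $N$, with eigenvalues $n_i$, inequality \eqref{eq:weighted} reads
$$\sum_{i,j}|F^{(k_0)}_{ij}|^2\Big(\frac1{(1-n_i)(1-n_j)}-1\Big)=o(\Lambda).$$
The bracket is at least $n_i$. It is also at least $1/D(n_i,1-n_j)-1\geq0$, because
$$D(n_i,1-n_j)=n_in_j+(1-n_i)(1-n_j).$$
If $n(k_0)=1$, the same argument applies with $N$ and $I-N$ exchanged. Both claims now follow from the triangle inequality for these weighted sums.
\end{proof}

\subsection{Choice of the auxiliary charge}

\begin{lemma}\label{lem:Yballistic}
At ballistic times, for every $\eta\in(0,\frac12)$ there are Hermitian admissible matrices $Y$ with $\limsup v(Y)/\lambda\leq1+C\eta$.
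\end{lemma}

\begin{proof}
Let $0\leq\varphi\leq1$ be continuous, with $\varphi(x)=\varphi(1-x)$, $\varphi(0)=0$ and $\varphi=1$ on $[\eta,1-\eta]$. Take $Y=\varphi(\Gamma)Z\varphi(\Gamma)$. Computing the four blocks of the commutator in \eqref{eq:v}, we find
$$16v(Y)=\|[Z,\Gamma]\|_2^2+\|[Y,\Gamma]\|_2^2+2\|Zr(\Gamma)-r(\Gamma)Y\|_2^2 .$$
Therefore
$$\frac{v(Y)}\lambda=1+\int\Big(\varphi(x)^2\varphi(y)^2(x-y)^2+2\big(r(y)-r(x)\varphi(x)\varphi(y)\big)^2\Big)\d\nu_\ell .$$
The integrand is continuous. It vanishes at $(0,1)$ and $(1,0)$, and it is at most $2\eta$ on the diagonal. Now apply Lemma \ref{lem:ballistic}.
\end{proof}

\begin{lemma}\label{lem:Ylate}
At late times there are Hermitian admissible matrices $Y$ with $Y^2=I$ and $v(Y)=(1+o(1))\lambda$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:late1} and \ref{lem:late2} there are positive numbers $\delta\to0$ with
$$\|\Phi\|\leq\delta,\qquad\|\Phi\|_{\Gamma_0}^2-\|\Phi\|_2^2\leq\delta^2\lambda .$$
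We have no control over the smallest eigenvalues of $\Gamma$. So we first replace $\Gamma$ by a nearby matrix that is comparable to $\Gamma_0$. Put $\Gamma_u=\Gamma_0+u\Phi=(1-u)\Gamma_0+u\Gamma$. By Lemma \ref{lem:metric},
\begin{equation}\label{eq:compare}
\|R\|_{\Gamma_u}^2\leq\frac2{1-u}\|R\|_{\Gamma_0}^2,\qquad0\leq u<1 .
\end{equation}
With $s=1-\delta$, the same lemma gives
\begin{equation}\label{eq:Pclose}
\|P(\Gamma)-P(\Gamma_s)\|_2\leq\int_s^1\frac{2\|\Phi\|_{\Gamma_0}}{\sqrt{1-u}}\d u=O(\sqrt{\delta\lambda}).
\end{equation}

Next we correct $Z$ so that it almost commutes with $\Gamma_s$. Put
$$V=2sZ[\Phi,\Gamma_0],\qquad Y'=Z-V .$$
The matrix $V$ is Hermitian and admissible, and it anticommutes with $Z$. Also $\|V\|\leq4\delta$ and $\|V\|_2\leq2\|\Phi\|_2=4\sqrt\lambda$. Since $Z\Phi=-\Phi Z$, we have $[V,\Phi]=2sZ[\Phi^2,\Gamma_0]$. Hence
\begin{equation}\label{eq:identity}
[Y',\Gamma_s]=2sZ\big(\Phi-[[\Phi,\Gamma_0],\Gamma_0]\big)-2s^2[Z\Phi^2,\Gamma_0].
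\end{equation}
Take a common eigenbasis of $Z$ and $\Gamma_0$, and let $\gamma_i$ now be the eigenvalues of $\Gamma_0$. The entries of the first term in \eqref{eq:identity} have modulus at most $2|\Phi_{ij}|(1-(\gamma_i-\gamma_j)^2)$. For $x\leq y$ put $a=x$ and $b=1-y$. Then $a+b\leq1$ and $1-D(x,y)=a+b-2ab\geq(a+b)/2$. It follows that
$$1-(x-y)^2\leq2(a+b)\leq4(1-D(x,y)).$$
So the squared $\Gamma_0$-norm of the first term is at most
$$64\sum|\Phi_{ij}|^2\Big(\frac1{D(\gamma_i,\gamma_j)}-1\Big)\leq64\delta^2\lambda .$$
By Part 3 of Lemma \ref{lem:metric}, the second term has $\Gamma_0$-norm at most $2\|\Phi^2\|_2\leq4\delta\sqrt\lambda$. By \eqref{eq:compare} we conclude that $\|[Y',\Gamma_s]\|_{\Gamma_s}=O(\sqrt{\delta\lambda})$. Part 1 of Lemma \ref{lem:metric} and \eqref{eq:Pclose} then give
$$\|[Y'\oplus Y',P(\Gamma)]\|_2=O(\sqrt{\delta\lambda}).$$

Finally, $Y'^2=I+V^2$. So $Y=Y'(I+V^2)^{-1/2}$ is Hermitian and admissible, $Y^2=I$, and $\|Y-Y'\|_2\leq\|V^2\|_2=O(\delta\sqrt\lambda)$. We write
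$$Z\oplus Y=V\oplus0+Y'\oplus Y'+0\oplus(Y-Y')$$
and use that $\|[X,P]\|_2\leq\|X\|_2$ for a projection $P$. This gives $4\sqrt{v(Y)}\leq4\sqrt\lambda+O(\sqrt{\delta\lambda})$.
\end{proof}

\subsection{Lower bounds}

The form of the lower bound depends on the size of $\Lambda$. For large $\Lambda$ we split the average over $\alpha$ in two steps. Angles of order $\lambda^{-1/2}$ are treated with Lemma \ref{lem:clt}, and larger angles with a phase operator.

\begin{lemma}\label{lem:lowerGauss}
If $\Lambda\to\infty$, then $\Delta S_\ell(t)\geq\frac12\log(2\pi\e\Lambda)-o(1)$.
\end{lemma}

\begin{proof}
Fix $s>0$. Let $\sigma$ be the average of $\rho^\alpha$ over $\alpha=\theta/\sqrt\lambda$, where $\theta$ is a centered Gaussian variable with variance $s$. Averaging $\sigma$ over all rotations gives $\bar\rho$. Therefore
\begin{equation}\label{eq:split}
\Delta S_\ell(t)=\big(S(\sigma)-S(\rho)\big)+S(\sigma\|\bar\rho).
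\end{equation}

We start with the first term. Let $L=-\i[Z,\Gamma]=-2\i Z\Phi$ be the derivative of $\Gamma^\alpha$ at $\alpha=0$. It is Hermitian and admissible, and $\|L\|_2^2=16\lambda$. We claim that, in an eigenbasis of $\Gamma$,
\begin{equation}\label{eq:pure}
\sum_{i,j}|L_{ij}|^2D(\gamma_i,\gamma_j)=2\Tr L\Gamma L(I-\Gamma)=(16+o(1))\lambda .
\end{equation}
At ballistic times this follows from Lemma \ref{lem:ballistic}, since $|L_{ij}|^2=(\gamma_i-\gamma_j)^2|Z_{ij}|^2$. At late times we may replace $\Gamma$ by $\Gamma_0$ in the trace, with an error $O(\|\Phi\|\lambda)$. Then \eqref{eq:pure} follows from Lemma \ref{lem:late2} and $1-D\leq1/D-1$. By \eqref{eq:pure} and symmetry,
$$\frac1{16\lambda}\sum_{i,j}|L_{ij}|^2\delta_{(\gamma_i,\gamma_j)}\to\tfrac12\delta_{(0,1)}+\tfrac12\delta_{(1,0)} .$$

Take $B=\Gamma L(I-\Gamma)/(2\sqrt\lambda)$. It is admissible, $\|B\|\to0$ and $\|B\|_2\leq2$. By \eqref{eq:cov} and the last limit, in the state $\rho$ we have
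\begin{align*}
\Cov(B^*,B)&=\tfrac12\sum|B_{ij}|^2(1-\gamma_i)\gamma_j\to0,\\
\Cov(B,B^*)&=\tfrac12\sum|B_{ij}|^2\gamma_i(1-\gamma_j)\to1 .
\end{align*}
For fixed $\theta$ the same limits hold in $\rho^\alpha$, because $\|\Gamma^\alpha-\Gamma\|\to0$. Moreover,
$$\rho^\alpha(\q(B))-\rho(\q(B))=\frac\alpha2\Tr BL+O(\alpha^2\sqrt\lambda)\to2\theta .$$
So Lemma \ref{lem:clt} applies with $z(\theta)=2\theta$. The state $\sigma_\infty$ is a Gaussian state of one mode, with quadrature variances $\frac12+8s$ and $\frac12$. Its entropy is $(\nu+\frac12)\log(\nu+\frac12)-(\nu-\frac12)\log(\nu-\frac12)$, where $\nu=\frac12\sqrt{1+16s}$, see \cite{HSH}. Thus
\begin{equation}\label{eq:local}
\liminf\big(S(\sigma)-S(\rho)\big)\geq1+\tfrac12\log(4s)-\eta(s),
\end{equation}
where $\eta(s)\to0$ as $s\to\infty$.

For the second term in \eqref{eq:split}, let $b=\frac12\sum_{x,y}(F^*)_{xy}a_xa_y$. By \eqref{eq:cov}, $\rho(b)=\lambda$, and both $\rho(b^*b)$ and $\rho(bb^*)$ are at most $\lambda^2+\lambda$. Let $b=W|b|$ be the polar decomposition. Like $b$, the partial isometry $W$ lowers $Q$ by $2$. In the state $\frac12\left(\begin{smallmatrix}\rho&\rho\\\rho&\rho\end{smallmatrix}\right)$, the self-adjoint operator $\left(\begin{smallmatrix}0&b\\b^*&0\end{smallmatrix}\right)$ has mean $\lambda$ and variance at most $\lambda$. Its sign is $\left(\begin{smallmatrix}0&W\\W^*&0\end{smallmatrix}\right)$. Chebyshev's inequality gives $\re\rho(W)\geq1-2/\lambda$, and hence
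$$\re\sigma(W)=\e^{-2s/\lambda}\re\rho(W)\geq1-(2s+2)/\lambda .$$

Put $K=\frac\tau2(W+W^*)$ with $\tau=\lambda/(4s)$. In the power series for $\bar\rho(\e^K)$, only words with equally many letters $W$ and $W^*$ contribute. Each word has norm at most one. So $\bar\rho(\e^K)\leq I_0(\tau)$, where $I_0(\tau)=(1+o(1))\e^\tau/\sqrt{2\pi\tau}$ is the modified Bessel function. The Gibbs variational principle and the Golden--Thompson inequality give $S(\sigma\|\bar\rho)\geq\sigma(K)-\log\bar\rho(\e^K)$. Therefore
$$S(\sigma\|\bar\rho)\geq\tfrac12\log\frac{\pi\lambda}{2s}-\frac12-\frac1{2s}-o(1).$$
Add this to \eqref{eq:local} and let $s\to\infty$.
\end{proof}

\begin{lemma}\label{lem:lowerPoisson}
If $\ell^4/t^3\to s\in(0,\infty)$, then $\liminf\Delta S_\ell(t)\geq\HH(sw_+,sw_-)$.
\end{lemma}

\begin{proof}
These are late times, and $\Lambda_\pm\to sw_\pm$. Take
$$B_+=\frac1{\sqrt{sw_+}}\begin{pmatrix}0&0\\F_+^*&0\end{pmatrix},\qquad B_-=\frac1{\sqrt{sw_-}}\begin{pmatrix}0&F_-\\0&0\end{pmatrix},$$
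omitting $B_\pm$ if $w_\pm=0$. By Lemma \ref{lem:late1}, $\|B_\pm\|\to0$, $\frac12\|B_\pm\|_2^2\to1$ and
$$\rho^\alpha(\q(B_\pm))\to\e^{\mp2\i\alpha}\sqrt{sw_\pm}.$$
By \eqref{eq:cov} and Lemma \ref{lem:late2}, in every state $\rho^\alpha$,
\begin{align*}
\Cov(B_+^*,B_+)&=(2sw_+)^{-1}\Tr F_+NF_+^*N\to0,\\
\Cov(B_+,B_+^*)&=(2sw_+)^{-1}\Tr F_+^*(I-N)F_+(I-N)\to1 .
\end{align*}
The same holds for $B_-$, with $N$ and $I-N$ exchanged. Finally, $\Cov(B_+,B_-^*)=O(\|F\|^2)\to0$.

We apply Lemma \ref{lem:clt} with $\alpha$ uniform. The state $\sigma_\infty$ is the coherent state $|\sqrt{sw_+},\sqrt{sw_-}\rangle$, averaged over the rotations generated by $b_+^*b_+-b_-^*b_-$. Its entropy is the Shannon entropy of that observable, which is $\HH(sw_+,sw_-)$.
\end{proof}

\begin{lemma}\label{lem:lowerSmall}
If $\Lambda\to0$, then $\Delta S_\ell(t)\geq(1-o(1))\Lambda\log\dfrac1{\Lambda+\ell^{-4}}$.
\end{lemma}

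\begin{proof}
Let $b$ be any operator with $\bar\rho(b)=0$. Put
$$\beta=\re\rho(b),\qquad m_1=\rho(bb^*),\qquad m_0=\bar\rho(b^*b).$$
In \eqref{eq:kosaki} we take $x(u)=\frac u{1+u}+c(u)b^*$ with real $c(u)$, approximated by step functions. The integrand in parentheses becomes
$$\frac1{1+u}-\frac{2c\beta}{1+u}+c^2\Big(m_1+\frac{m_0}u\Big).$$
Minimizing over $c$ and letting $m\to\infty$, we obtain
\begin{equation}\label{eq:linear}
\Delta S_\ell(t)\geq\int_0^\infty\frac{\beta^2\d u}{(1+u)^2(m_0+um_1)} .
\end{equation}

Fix a small $\eta>0$. Let $0\leq\varphi\leq1$ be smooth, supported in $(0,1)$ and equal to $1$ on $[\eta,1-\eta]$. Put $(K_\pm)_{xy}=\varphi(x/\ell)\varphi(y/\ell)(F_\pm)_{xy}$ and take $b=b_++b_-$, where
$$b_+=\q\begin{pmatrix}0&0\\K_+^*&0\end{pmatrix},\qquad b_-=\q\begin{pmatrix}0&K_-\\0&0\end{pmatrix}.$$
By \eqref{eq:deriv} we have $\|K_\pm-F_\pm\|_2^2\leq C\eta\Lambda$. So \eqref{eq:cov} and Lemma \ref{lem:late1} give, for large $\ell$,
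$$\beta\geq(1-C\sqrt\eta)\Lambda,\qquad m_1\leq|\rho(b)|^2+\tfrac12\|K_+\|_2^2+\tfrac12\|K_-\|_2^2\leq(1+C\sqrt\eta)\Lambda .$$
The operators $b_\pm^*b_\pm$ commute with $Q$. Hence
\begin{align*}
m_0&\leq2\rho(b_+^*b_+)+2\rho(b_-^*b_-)\\
&\leq C\Lambda^2+\|N^{1/2}K_+N^{1/2}\|_2^2+\|(I-N)^{1/2}K_-(I-N)^{1/2}\|_2^2 .
\end{align*}

The matrix $K_+$ is a sum of at most two matrices $K$ of the form \eqref{eq:K}, with the present $\varphi$ and with $n(k_0)=0$. Each is supported in the block, and $n(p)\leq C|1-\e^{\i(p-k_0)}|^2$. By Parseval's identity, $\|N^{1/2}KN^{1/2}\|_2^2$ is therefore at most a constant times the sum of squares of the mixed second differences of
$$\varphi(x/\ell)\varphi(y/\ell)f_{k_0}(x-y).$$
By \eqref{eq:deriv} this sum is $O_\eta(\kappa^4\Lambda)$. The same bound holds for the term with $K_-$. Since $\kappa^4\leq C(\Lambda+\ell^{-4})$, we get $m_0\leq C_\eta\Lambda(\Lambda+\ell^{-4})$.

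We insert these bounds in \eqref{eq:linear} and integrate over $0<u<\eta$ only. This gives
$$\Delta S_\ell(t)\geq(1-C\sqrt\eta)\Lambda\log\frac{c_\eta}{\Lambda+\ell^{-4}} .$$
As $\Lambda+\ell^{-4}\to0$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Asymptotic behavior of the asymmetry}

We can now combine the bounds. Recall that $\lambda=(1+o(1))\Lambda$ at both ballistic and late times.

\begin{proof}[Proof of Theorem \ref{th:late}]
Here $\Lambda\to0$, so Lemma \ref{lem:lowerSmall} gives the lower bound. For the upper bound we distinguish two cases.

CASE 1. Let $\Lambda\geq\ell^{-4}/\log\ell$. We apply Part 2 of Lemma \ref{lem:purify} with the matrix $Y$ from Lemma \ref{lem:Ylate}. Subtracting a constant from $\sum\xi_j$, we obtain
\begin{equation}\label{eq:X}
X=\sum_{p_j\leq1/2}\xi_j-\sum_{p_j>1/2}(1-\xi_j).
\end{equation}
Since $v\to0$, we have $\mathbb E|X|\leq a$, where $a=\sum\min(p_j,1-p_j)=(1+o(1))\Lambda$. Comparison with the law on $\ZZ$ proportional to $a^{|x|}$ gives
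$$H(X)\leq a\log\frac1a+\log\frac{1+a}{1-a}=(1+o(1))\Lambda\log\frac1\Lambda .$$
In this case $\log\Lambda=(1+o(1))\log(\Lambda+\ell^{-4})$, which finishes the argument.

CASE 2. Let $\Lambda<\ell^{-4}/\log\ell$. We must show that $\Delta S_\ell(t)\leq(4+o(1))\Lambda\log\ell$. Put $\Gamma_u=\Gamma_0+u\Phi$ and $\mathcal S(u)=-\Tr\Gamma_u\log\Gamma_u$. The state $\bar\rho$ has covariance $\Gamma_0$, so
$$\Delta S_\ell(t)\leq\mathcal S(0)-\mathcal S(1).$$
The right-hand side is the Gaussian asymmetry of \cite{TC}. We have $\mathcal S'(0)=0$ and
$$-\mathcal S''(u)=\int_0^\infty\Tr\big(\Phi(\Gamma_u+x)^{-1}\Phi(\Gamma_u+x)^{-1}\big)\d x .$$
Now $\|\Phi\|\leq2\sqrt\lambda=o(\ell^{-2})$. So \eqref{eq:gap} gives $\Gamma_u\geq(1-o(1))\Gamma_0$, uniformly for $0\leq u\leq1$. The trace $\Tr\Phi A\Phi A$ is increasing in $A\geq0$. Hence, in an eigenbasis of $\Gamma_0$,
$$-\mathcal S''(u)\leq(1+o(1))\sum_{i,j}|\Phi_{ij}|^2\,\frac{\log\gamma_i-\log\gamma_j}{\gamma_i-\gamma_j}.$$
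By the inequality $y\coth(y/2)\leq2+|y|$ and \eqref{eq:gap},
$$\frac{\log\gamma_i-\log\gamma_j}{\gamma_i-\gamma_j}\leq\frac{2+|\log(\gamma_i/\gamma_j)|}{\gamma_i+\gamma_j}\leq\frac{2\log\ell+C}{D(\gamma_i,\gamma_j)} .$$
Lemma \ref{lem:late2} then gives $-\mathcal S''(u)\leq(8+o(1))\lambda\log\ell$. Integrating twice, we obtain the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniform}]
After passing to a subsequence, we may assume that $\Lambda$ has a limit in $[0,\infty]$.

CASE 1. Let $\Lambda\to\infty$, which is the same as $t/\ell^{4/3}\to0$. We apply Part 1 of Lemma \ref{lem:purify}, with $Y$ from Lemma \ref{lem:Yballistic} or Lemma \ref{lem:Ylate}. This gives $\Delta S_\ell(t)\leq\frac12\log(2\pi\e\Lambda)+o(1)$. Lemma \ref{lem:lowerGauss} gives the opposite inequality, and \eqref{eq:Hlarge} completes this case.

CASE 2. Let $\ell^4/t^3\to s\in(0,\infty)$. We apply Part 2 of Lemma \ref{lem:purify} with $Y$ from Lemma \ref{lem:Ylate}. By Lemmas \ref{lem:late1} and \ref{lem:late2},
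$$\max_jp_j(1-p_j)\to0,\qquad\sum_jp_j(1-p_j)\to sw_++sw_-,$$
and
$$\sum_jp_j(1-p_j)(1-2p_j)\to sw_+-sw_- .$$
Therefore $\sum_{p_j\leq1/2}p_j\to sw_+$ and $\sum_{p_j>1/2}(1-p_j)\to sw_-$. By the Poisson limit theorem, the variable $X$ in \eqref{eq:X} converges in distribution to $X_{sw_+}-X'_{sw_-}$. Its second moment is bounded, so its entropy converges too. Together with Lemma \ref{lem:lowerPoisson}, this proves that $\Delta S_\ell(t)\to\HH(sw_+,sw_-)$. By continuity of $\HH$, this is also the limit of $\HH(\Lambda_+,\Lambda_-)$.

CASE 3. Let $\Lambda\to0$. Then $\HH(\Lambda_+,\Lambda_-)\to0$, and $\Delta S_\ell(t)\to0$ by Theorem \ref{th:late}.
\end{proof}

\section{Proof of Theorem \ref{th:mpemba}}\label{sec:mpemba}

\subsection{Comparison of two states}

Put $d_\ell(t)=\Delta S_\ell^{(1)}(t)-\Delta S_\ell^{(2)}(t)$, which is continuous in $t$. By \eqref{eq:Lambda}, the ratio $\Lambda^{(1)}/\Lambda^{(2)}$ is a continuous function $\mathcal R(t/\ell)$. It satisfies $\mathcal R(0)>1$ and $\mathcal R(\infty)=w^{(1)}/w^{(2)}$. Along any sequence with $\ell\to\infty$, Theorems \ref{th:uniform} and \ref{th:late} give
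\begin{align}
d_\ell(t)&=\tfrac12\log\mathcal R(t/\ell)+o(1)&&\text{if }\ell^4/t^3\to\infty,\label{eq:A}\\
d_\ell(t)&\to\mathcal E(s)&&\text{if }\ell^4/t^3\to s\in(0,\infty),\label{eq:B}\\
\Delta S_\ell^{(1)}(t)/\Delta S_\ell^{(2)}(t)&\to w^{(1)}/w^{(2)}&&\text{if }\ell^4/t^3\to0.\label{eq:C}
\end{align}

\begin{proof}[Proof of Theorem \ref{th:mpemba}]
Part 1 follows from \eqref{eq:A}, if $c$ is so small that $\mathcal R>1$ on $[0,c]$. Suppose that Part 2, or the upper bound in Part 3, failed for every $C$. Then there would be a sequence with $\ell\to\infty$ and $t/\ell^{4/3}\to\infty$ along which $d_\ell(t)$ has the wrong sign or vanishes. This contradicts \eqref{eq:C}.

If Part 4 failed, there would be a sequence with $\ell\to\infty$, $t/\ell\to\infty$ and $d_\ell(t)\geq0$. Along a subsequence, one of \eqref{eq:A}, \eqref{eq:B}, \eqref{eq:C} applies. Each of them gives $d_\ell(t)<0$ for large $\ell$, a contradiction.

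For Part 5, choose $\zeta$ with $\mathcal R(\zeta)<1$ and $s$ with $\mathcal E(s)>0$. For large $\ell$, the function $d_\ell$ is positive at $0$, negative at $\zeta\ell$, positive at $s^{-1/3}\ell^{4/3}$, and negative for all large $t$.
\end{proof}

\subsection{Examples in the XY chain}

For \eqref{eq:XY} we have
$$w(0)=\frac{\gamma^2}{768\pi(h-1)^2},\qquad w(\pi)=\frac{\gamma^2}{768\pi(h+1)^2}.$$
If $|h|<1$, one of these numbers is $w_+$ and the other is $w_-$. If $|h|>1$, then $n(0)=n(\pi)$, so one of $w_\pm$ vanishes. At $t=0$ a residue computation, see \cite{MAKC}, gives $\Lambda=\gamma\ell/(8(1+\gamma))$ for $|h|<1$, and $\Lambda=\ell/(16h^2)$ for $\gamma=1$, $|h|>1$.

First let $h=\sqrt{1-\gamma^2}$ with $0<\gamma\leq1$. Then the initial value of $\Lambda$ is strictly increasing in $\gamma$, while $w=(2-\gamma^2)/(384\pi\gamma^2)$ is strictly decreasing. So Part 3 applies to any two of these states, and the one that is initially more asymmetric is less asymmetric at all late times. We have not determined the sign of $\mathcal E$ for this family.

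Next let both fields satisfy $|h|>1$, and let $w^{(1)}<w^{(2)}$. Then $\mathcal E(s)=\HH(sw^{(1)},0)-\HH(sw^{(2)},0)$. This is negative, because adding an independent Poisson variable strictly increases the entropy. So Part 4 applies.

Finally let $\gamma^{(1)}=\gamma^{(2)}=1$, $h^{(1)}=0$ and $h^{(2)}=h>1$. The first state is initially the more asymmetric one. We have $w^{(1)}_+=w^{(1)}_-$ and $w^{(2)}_-=0$. Moreover, $w^{(1)}<w^{(2)}$ exactly when $h<\sqrt3$, with equality at $h=\sqrt3$. Expanding the probabilities at $-1,0,1$ shows that
$$\HH(a/2,a/2)-\HH(a,0)=a\log2+o(a),\qquad a\to0 .$$
Hence, for $h=\sqrt3$, there is an $s$ with $\mathcal E(s)>0$. By continuity this remains true for all $h$ slightly below $\sqrt3$. For such $h$, Part 5 applies: the two asymmetries cross at a time of order $\ell$, and they cross for the last time at a time of order $\ell^{4/3}$.

\end{document}
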